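\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}
\newcommand{\FK}{\operatorname{FK}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dx}{\,\mathrm{d}x}

\title[Uniqueness of large Faber--Krahn minimizers]{Existence and uniqueness of large Faber--Krahn minimizers in asymptotically flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be an asymptotically flat manifold of dimension $n\geq3$ with positive mass. We prove that, for every large volume, there is a unique domain of least first Dirichlet eigenvalue, that the boundaries of these domains foliate the end, and that their eigenvalues determine the mass. No sign is imposed on the scalar curvature. We also identify the minimizers of small volume in closed manifolds. If the scalar curvature has a unique, non-degenerate maximum, they are the extremal domains of F.~Pacard and P.~Sicbaldi.
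\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a connected, complete Riemannian manifold of dimension $n\geq2$ whose boundary is compact and possibly empty. The first Dirichlet eigenvalue of an open set $\Omega\subset M$ is
$$
\lambda(\Omega)=\inf\bigg\{\int_\Omega|\nabla u|^2\dv\,:\,u\in H^1_0(\Omega)\text{ and }\int_\Omega u^2\dv=1\bigg\}.
$$
Here, $H_0^1(\Omega)$ is the closure of $C^\infty_c(\Omega)$, so no condition is imposed along $\partial M$. The Faber--Krahn profile of $(M,g)$ is
$$
\FK(V)=\inf\{\lambda(\Omega):\Omega\subset M\text{ is open and }|\Omega|=V\}.
$$
A set that attains this infimum is called a Faber--Krahn minimizer. We identify minimizers that differ by a set of measure zero. The first eigenfunction $\psi$ of a smooth minimizer solves the overdetermined problem
\begin{align}\label{extremal}
\Delta\psi+\lambda(\Omega)\,\psi=0\text{ in }\Omega,\qquad \psi=0\text{ and }|\nabla\psi|\text{ is constant on }\partial\Omega.
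\end{align}
Domains whose first eigenfunction satisfies \eqref{extremal} are called extremal.

Let $B\subset\R^n$ be the unit ball, $\lambda_0$ its first eigenvalue, and $\varphi$ its positive eigenfunction of unit $L^2$-norm. The volume radius $r$ associated with $V$ is defined by $V=|B|\,r^n$. By the Faber--Krahn inequality, the minimizers in $\R^n$ are balls and $\FK(V)=\lambda_0\,r^{-2}$. In a manifold without symmetries, rearrangement is unavailable and little is known about the minimizers. If the manifold is not compact, they need not exist; see \cite{LS}.

We say that $(M,g)$ is asymptotically flat if $n\geq 3$, if its scalar curvature $R$ is integrable, and if the complement of a compact set is diffeomorphic to $\{x\in\R^n:|x|>1\}$ in such a way that, for some $\tau>(n-2)/2$ and all multi-indices $J$,
\begin{align}\label{af}
g=\bar g+\sigma\qquad\text{with}\qquad\partial_J\sigma=O(|x|^{-\tau-|J|}).
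\end{align}
Here, $\bar g$ is the Euclidean metric. The mass of $(M,g)$, see \cite{Bartnik}, is
$$
m=\frac{1}{2\,n\,(n-1)\,|B|}\,\lim_{\rho\to\infty}\rho^{-1}\int_{\{|x|=\rho\}}\sum_{i,j=1}^n x^i\,(\partial_j\sigma_{ij}-\partial_i\sigma_{jj})\,\mathrm{d}\bar\mu.
$$

\subsection*{Existence and uniqueness of Faber--Krahn minimizers}
Our main result solves the Faber--Krahn problem for large volumes when the mass is positive.

\begin{thm}\label{main}
Let $(M,g)$ be asymptotically flat with $m>0$. There is $V_0>0$ such that, for every $V>V_0$, there exists a unique Faber--Krahn minimizer $\Omega_V$ of volume $V$. It is the bounded region enclosed by a smooth sphere $\Sigma_V$. The spheres $\{\Sigma_V\}_{V>V_0}$ foliate the complement of a compact set, and $r^{-1}\,\Sigma_V$ converges to $\partial B$ in $C^2$ as $V\to\infty$.
\end{thm}

The profile also yields a spectral characterization of the mass. Let
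$$
c_n=(n-1)\int_B|y|^{2-n}\,|D\varphi|^2\dy.
$$

\begin{thm}\label{mass}
Let $(M,g)$ be asymptotically flat. As $V\to\infty$,
$$
\FK(V)=\lambda_0\,r^{-2}-c_n\,\max\{m,0\}\,r^{-n}+o(r^{-n}).
$$
\end{thm}

F.~Pacard and P.~Sicbaldi \cite{PS} have constructed small extremal domains near each non-degenerate critical point of the scalar curvature. J.~Lamboley and P.~Sicbaldi point out in \cite[\S1]{LS} that it is not known whether such domains are minimizers. The proof of Theorem \ref{main} also gives the following answer.

\begin{thm}\label{small}
Let $(M,g)$ be closed and $n\geq2$. For all sufficiently small $V>0$, each Faber--Krahn minimizer of volume $V$ is bounded by a smooth sphere
$$
\{\exp_p(r\,(1+h(\theta))\,\theta):\theta\in T_pM,\ |\theta|=1\}
$$
where $\|h\|_{C^2}=O(r^2)$ and $R(p)=\max R-O(r^2)$.

Suppose that $R$ attains its maximum at a single point $p_0$ and that $\nabla^2R(p_0)$ is non-degenerate. Then the minimizers of small volume are unique, they are the domains constructed in \cite{PS} at $p_0$, and their boundaries foliate a punctured neighborhood of $p_0$.
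\end{thm}

\begin{rema}\leavevmode
\begin{enumerate}
\item[i)] Theorem \ref{main} covers the full range $\tau>(n-2)/2$. It requires no asymptotic symmetry of $g$ and no condition on $R$ other than integrability.
\item[ii)] We use \eqref{af} for finitely many $J$, depending on $n$ and $\tau$. We have not tried to minimize their number.
\item[iii)] Our results concern minimizers. We do not classify all large extremal domains.
\end{enumerate}
\end{rema}

\subsection*{Outline of related results}
The isoperimetric counterparts of these results have a long history. G.~Huisken and S.-T.~Yau \cite{HY} have foliated the end of three-manifolds asymptotic to Schwarzschild by stable constant mean curvature spheres. Following the work of H.~Bray \cite{Bray} on exact Schwarzschild, M.~Eichmair and J.~Metzger \cite{EM} have shown in all dimensions that such spheres are uniquely isoperimetric. General asymptotics have been treated for $n=3$ by O.~Chodosh, M.~Eichmair, Y.~Shi, and H.~Yu \cite{CESY} and by H.~Yu \cite{Yu}; for higher dimensions, see the recent preprint \cite{ison}. Theorem \ref{mass} corresponds to the isoperimetric characterization of mass proposed by G.~Huisken \cite{Huisken}; see also \cite{JL}. J.~Jauregui \cite{Jauregui} and M.~Fall, I.~Minlend, and J.~Ratzkin \cite{FMR} have studied related questions for the capacity. Theorem \ref{small} corresponds to results of R.~Ye \cite{Ye} and S.~Nardulli \cite{Nardulli}.

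For the first eigenvalue, J.~Lamboley and P.~Sicbaldi \cite{LS} have proved existence and partial regularity of minimizers in closed manifolds. They have also shown that the catenoid contains no minimizer. O.~Druet \cite{Druet} has expanded the profile of a closed manifold at small volumes. The sharp quantitative Faber--Krahn inequality in $\R^n$ is due to L.~Brasco, G.~De Philippis, and B.~Velichkov \cite{BDV}. M.~Allen, D.~Kriventsov, and R.~Neumayer \cite{AKN,AKN2} have strengthened it to include the $L^2$-distance of the eigenfunctions. Their inequality \eqref{akn} is the main external input below. We are not aware of earlier results on large minimizers in asymptotically flat manifolds.

\subsection*{Outline of the proof of Theorem \ref{main}}
We rescale so that $V=|B|$. The metric then differs from $\bar g$ by $O(r^{-\tau})$ away from the origin, whereas the mass affects the eigenvalue only at order $r^{2-n}$. Moreover, the rescaled metric degenerates at the origin, and the boundary of a competitor may pass through this region.

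We first upgrade \eqref{akn} to an estimate that controls gradients, in the spirit of the isoperimetric inequality of N.~Fusco and V.~Julin \cite{FJ}. With this estimate, we show that every competitor $\Omega$ satisfies
$$
\lambda(\Omega)\geq\lambda_0+L_r(\xi)-O(r^{-2\tau})
$$
for some $\xi\in\R^n$; see Proposition \ref{lower bound}. Here, $L_r(\xi)$ is the first-order effect of the metric on the unit ball centered at $\xi$. It is a negative multiple of the convolution of the linearized scalar curvature with a radial kernel $k\geq0$. Since $2\,\tau>n-2$, almost minimizers have to be close to the centered ball.

Next, we use a Lyapunov--Schmidt reduction, as in \cite{Ye,PS,BE,EK}, to perturb each nearly centered ball to a domain that is extremal up to an affine function. Expressing the reduced functional in terms of scalar curvature is an idea from the study of constant mean curvature spheres; see \cite{BE,EK}. In the present problem, the kernel $k$ is of class $C^{1,1}$. For this reason, the integrability of $R$ suffices to make the reduced functional strictly convex.

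Finally, we show that each of the perturbed domains has smaller eigenvalue than all other nearby open sets with the same volume and barycenter; see Proposition \ref{comparison}. To do so, we divide a test function by the eigenfunction of the perturbed domain, multiply by $\varphi$, and apply the Euclidean estimate. This gives existence, regularity, and uniqueness at once.

\section{Stability of the Euclidean Faber--Krahn inequality}

Throughout, $c$ and $C$ denote positive constants that may change from line to line. In this section, $n\geq2$ and these constants depend only on $n$. We extend $\varphi$ to $\R^n$ as a radial solution of $\bar\Delta\varphi+\lambda_0\,\varphi=0$. The constant $\Lambda=\varphi'(1)^2$ and the quantities $P$, $k$, and $T$ are discussed in Appendix \ref{ball appendix}. Given $\xi\in\R^n$, let
$$
B_\xi=\xi+B,\qquad\varphi_\xi(y)=\varphi(y-\xi),\qquad\omega_\xi(y)=\min\{1,||y-\xi|-1|\}.
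$$
We call $(u,\Omega)$ admissible if $\Omega\subset\R^n$ is open, $|\Omega|\leq2\,|B|$, $u\in H^1_0(\Omega)$, and $1/2\leq\|u\|_{L^2}^2\leq2$. For such a pair, we define
\begin{align*}
\E(u,\Omega)&=\int_\Omega(|Du|^2-\lambda_0\,u^2)\dy+\Lambda\,(|\Omega|-|B|),\\
d(u,\Omega,\xi)^2&=\int_\Omega(|D(u-\varphi_\xi)|^2+(u-\varphi_\xi)^2)\dy+\int_{\Omega\triangle B_\xi}\omega_\xi\dy.
\end{align*}
Since $|\varphi_\xi|\leq C\,\omega_\xi$, Lemma \ref{weighted} with $\tau=0$ gives
\begin{align}\label{d controls}
\|u-\varphi_\xi\,1_{B_\xi}\|_{L^2}+|\Omega\triangle B_\xi|\leq C\,d(u,\Omega,\xi).
\end{align}
Our aim here is to bound $d$ in terms of $\E$. We begin with an identity that we will also need in a curved background.

\begin{lem}\label{identity}
Let $D$ and $\Omega$ be open sets of finite volume in a Riemannian manifold. Let $\psi$ be a function whose restriction to $D$ is a Dirichlet eigenfunction with eigenvalue $\lambda$ and which is bounded in $C^2$ in a neighborhood of the complement of $D$. Let $w$ be a bounded function, $u\in H^1_0(\Omega)$, and $v=u-\psi$. Then
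\begin{align*}
\int_\Omega(|\nabla u|^2-\lambda\,u^2)+\int(1_\Omega-1_D)\,w
&=\int_\Omega(|\nabla v|^2-\lambda\,v^2)-2\int_{\Omega\setminus D}u\,(\Delta\psi+\lambda\,\psi)\\
&\qquad+\int(1_\Omega-1_D)\,(w-|\nabla\psi|^2+\lambda\,\psi^2).
\end{align*}
\end{lem}
\begin{proof}
Expand the first integral on the right, integrate the mixed term by parts, and use that $\int_D(|\nabla\psi|^2-\lambda\,\psi^2)=0$.
\end{proof}

We recall the following consequence of \cite[Theorem 1.1]{AKN}. If $\Omega\subset\R^n$ is open and bounded with $|\Omega|=|B|$ and if $u_\Omega\geq0$ is its first eigenfunction of unit $L^2$-norm, extended by zero, then
\begin{align}\label{akn}
\lambda(\Omega)-\lambda_0\geq c\,\inf_{\xi\in\R^n}\|u_\Omega-\varphi_\xi\,1_{B_\xi}\|_{L^2}^2.
\end{align}

\begin{prop}\label{stability}
Let $(u,\Omega)$ be admissible. There is $\xi\in\R^n$ such that, possibly after replacing $u$ by $-u$,
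$$
\E(u,\Omega)\geq c\,d(u,\Omega,\xi)^2-C\,(\|u\|_{L^2}^2-1)^2.
$$
No replacement is needed if $u\geq0$.
\end{prop}
\begin{proof}
Assume first that $\|u\|_{L^2}=1$. Let $\delta=\E(u,\Omega)$ and $|\Omega|=t^n\,|B|$. By \eqref{rellich},
$$
\delta=\bigg(\int_\Omega|Du|^2\dy-\lambda(\Omega)\bigg)+\big(\lambda(\Omega)-\lambda_0\,t^{-2}\big)+\lambda_0\,\Big(t^{-2}-1+\frac2n\,(t^n-1)\Big).
$$
All three terms are non-negative, and the last one is at least $c\,(t-1)^2$. We claim that, for some $\xi$ and up to the sign of $u$,
\begin{align}\label{L2}
\|u-\varphi_\xi\,1_{B_\xi}\|_{L^2}^2\leq C\,\delta.
\end{align}
We may assume that $\delta$ is small and, by approximation, that $\Omega$ is bounded. By the Krahn--Szeg\H{o} inequality \cite[\S4.1]{Henrot}, the second eigenvalue of $\Omega$ is at least $2^{2/n}\,\lambda_0\,t^{-2}$. Hence $\|u-u_\Omega\|^2_{L^2}\leq C\,\delta$ up to sign. Applying \eqref{akn} to $t^{-1}\,\Omega$ and using that $\varphi\,1_B$ is Lipschitz, we obtain \eqref{L2}. If $u\geq0$, then $u$ is at least as close to $\varphi_\xi\,1_{B_\xi}$ as $-u$ is.

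By translation, we may take $\xi=0$. With $v=u-\varphi$, Lemma \ref{identity} reads
$$
\delta=\int_\Omega(|Dv|^2-\lambda_0\,v^2)\dy+\int(1_\Omega-1_B)\,(\Lambda-P+2\,\lambda_0\,\varphi^2)\dy.
$$
On $\Omega\setminus B$, we estimate $v^2\leq2\,u^2+2\,\varphi^2$. On $B\setminus\Omega$, we have $\varphi^2=(u-\varphi\,1_B)^2$. Since $P>\Lambda$ in $B$ and $P\leq\Lambda$ outside of $B$, we find that
$$
\delta\geq\int_\Omega|Dv|^2\dy+\int_{\Omega\triangle B}|P-\Lambda|\dy-2\,\lambda_0\,\|u-\varphi\,1_B\|_{L^2}^2.
$$
Together with \eqref{L2}, \eqref{P weight}, and $|\varphi|\leq C\,\omega_0$, this gives $d(u,\Omega,0)^2\leq C\,\delta$.

In general, let $\mu=\|u\|_{L^2}^2$ and $\delta=\E(\mu^{-1/2}\,u,\Omega)$. Since $||\Omega|-|B||\leq C\,\delta^{1/2}$,
$$
\E(u,\Omega)=\mu\,\delta+(1-\mu)\,\Lambda\,(|\Omega|-|B|)\geq\frac\delta4-C\,(\mu-1)^2.
$$
The first part of the proof shows that $d(u,\Omega,\xi)^2\leq C\,\delta+C\,(\mu-1)^2$.
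\end{proof}

We fix a smooth, odd map $\chi:\R^n\to\R^n$ with support in $\{1/4\leq|y|\leq3\}$ such that $\chi(y)=y$ for $1/2\leq|y|\leq2$. Then
\begin{align}\label{barycenter}
\int_{B_\xi}\chi\dy=|B|\,\xi\qquad\text{if }|\xi|\leq1/2.
\end{align}

\begin{coro}\label{centered stability}
There is $\varepsilon>0$ such that every admissible pair with $d(u,\Omega,0)\leq\varepsilon$ satisfies
$$
\E(u,\Omega)\geq c\,d(u,\Omega,0)^2-C\,(\|u\|^2_{L^2}-1)^2-C\,\bigg|\int_\Omega\chi\dy\bigg|^2.
$$
\end{coro}
\begin{proof}
Let $d_*=d(\pm u,\Omega,\xi)$ be the distance in Proposition \ref{stability}. We may assume that $d_*\leq d(u,\Omega,0)$. If $\varepsilon$ is small, \eqref{d controls} shows that the sign is positive and that $|\xi|\leq1/2$. By \eqref{d controls} and \eqref{barycenter}, $|\xi|\leq C\,|\int_\Omega\chi\dy|+C\,d_*$. Since $\omega_0\leq\omega_\xi+|\xi|$,
$$
\int_{\Omega\triangle B}\omega_0\dy\leq d_*^2+|\xi|\,|\Omega\triangle B_\xi|+\int_{B\triangle B_\xi}\omega_0\dy\leq C\,(d_*^2+|\xi|^2).
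$$
As $\|\varphi-\varphi_\xi\|_{C^1}\leq C\,|\xi|$, we conclude that $d(u,\Omega,0)^2\leq C\,(d_*^2+|\xi|^2)$.
\end{proof}

\section{Asymptotic analysis of almost minimizing domains}\label{asymptotic section}

In this section and the next, $(M,g)$ is asymptotically flat and constants may depend on $(M,g)$, but not on $r$. Decreasing $\tau$, we assume that
$$
n-2<2\,\tau<n-1.
$$
We work with the metric $g_r=r^{-2}\,g$ and the chart $y=r^{-1}\,x$ for large $r$. Let $M_s\subset M$ be the bounded open region enclosed by $\{|y|=s\}$. We extend $\sigma$ smoothly from $\{|x|\geq2\}$ to $\R^n$ and set $\sigma_r(y)=\sigma(r\,y)$ componentwise. Then $g_r=\bar g+\sigma_r$ on $\{|y|\geq2/r\}$ and
$$
|\sigma_r|\leq C\,r^{-\tau}\,|y|^{-\tau}.
$$
The Euclidean Sobolev inequality on the end and the Poincar\'e inequality on a compact piece of $M$ give
\begin{align}\label{sobolev}
\|f\|_{L^{2n/(n-2)}}\leq C\,\|\nabla f\|_{L^2}\qquad\text{for all }f\in C_c^\infty(M).
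\end{align}
This inequality is scale invariant and so holds uniformly for $g_r$.

A competitor is a pair $(u,\Omega)$ such that, with respect to $g_r$, $\Omega\subset M$ is open with $|\Omega|=|B|$ and $u\in H^1_0(\Omega)$ is non-negative with $\|u\|_{L^2}=1$. We will bound the Dirichlet energy of a competitor from below by means of
$$
L_r(\xi)=\int_{B_\xi}\langle\sigma_r(y),T(y-\xi)\rangle\dy.
$$
To keep track of the dependence on the volume, we also let $G_r(\xi,t)=t^{-2}\,L_{t\,r}(t^{-1}\,\xi)$.

\begin{lem}\label{L lemma}
As $r\to\infty$,
\begin{itemize}
\item[$\circ$] $r^{n-2}\,L_r(\xi)\to-n\,|B|\,m\,k(\xi)$ uniformly on $\R^n$,
\item[$\circ$] $r^{n-2}\,G_r(\xi,t)\to-n\,|B|\,m\,t^{-n}\,k(t^{-1}\,\xi)$ in $C^2(\{|\xi|,|t-1|\leq1/8\})$.
\end{itemize}
On the latter set, $G_r$ is bounded in $C^j$ for every $j$.
\end{lem}
\begin{proof}
Let $\dot R=\sum_{i,j}(\partial_i\partial_j\sigma_{ij}-\partial_i\partial_i\sigma_{jj})$. Since $\dot R=R+O(|x|^{-2\tau-2})$, this function is integrable. By the divergence theorem, $\int_{\R^n}\dot R\dx=2\,n\,(n-1)\,|B|\,m$. Lemma \ref{kernel} gives
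$$
G_r(\xi,t)=-\frac{r^{2-n}\,t^{-n}}{2\,(n-1)}\int_{\R^n}k(t^{-1}\,(r^{-1}\,x-\xi))\,\dot R(x)\dx.
$$
The kernel $k$ is even, compactly supported, of class $C^{1,1}$, and smooth in $B$. Both limits therefore follow from dominated convergence.

For the last statement, we write
$$
G_r(\xi,t)=t^{-n-2}\int_{\{|y-\xi|<t\}}\langle\sigma_r(y),T(t^{-1}\,(y-\xi))\rangle\dy
$$
and split $\sigma_r$ into parts supported in $\{|y|\leq1/2\}$ and $\{|y|\geq1/4\}$. The first part is bounded in $L^1$, and we let the derivatives fall on $T$. The second part is bounded in $C^j$, and we let the derivatives fall on it after a change of variables.
\end{proof}

\begin{prop}\label{lower bound}
Let $r$ be large. For every competitor $(u,\Omega)$ with $\int|\nabla u|^2\dv\leq2\,\lambda_0$, there are $s\in[2/r,C/r]$, $\xi\in\R^n$, and an admissible pair $(\bar u,\bar\Omega)$ that agrees with $(u,\Omega)$ on $\{|y|>2\,s\}$ such that
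$$
\int|\nabla u|^2\dv\geq\lambda_0+L_r(\xi)+c\,d(\bar u,\bar\Omega,\xi)^2+c\int_{M_{2s}}|\nabla u|^2\dv-C\,r^{-2\tau}.
$$
\end{prop}
\begin{proof}
Let $N$ be a large integer to be fixed below. Constants that may depend on $N$ are written $C_N$. Choose $\rho\geq2$ such that $|\sigma|\leq1/N$ on $\{|x|\geq\rho\}$. Among the $N$ annuli $\{s<|y|<2\,s\}$ with $s=2^j\,\rho/r$ and $0\leq j<N$, we select one on which $u$ has least Dirichlet energy. Let $\bar u=u^\flat$ be the filling of $u$ at scale $s$ from Lemma \ref{filling}, and let
$$
\bar\Omega=(\Omega\cap\{|y|>s\})\cup\{|y|<2\,s\}.
$$
By \eqref{sobolev}, $\int_{M_{2s}}u^2\dv\leq C_N\,r^{-2}$. Thus $(\bar u,\bar\Omega)$ is admissible for large $N$ and $r$, and $\bar u\geq 0$. Let $\xi$ be as in Proposition \ref{stability}. We abbreviate
$$
v=\bar u-\varphi_\xi,\qquad d=d(\bar u,\bar\Omega,\xi),\qquad e=\int_{M_{2s}}|\nabla u|^2\dv
$$
and note that $d^2+e\leq C$.

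We first treat the region near the origin. The energy of $u$ on the union of the $N$ annuli is at most $e+C\,d^2+C_N\,r^{-n}$. By the choice of $s$,
\begin{align}\label{core gradient}
\int_{\{|y|<2s\}}|D\bar u|^2\dy\leq\frac CN\,(d^2+e)+C_N\,r^{-n}.
\end{align}
Let $f=\max\{\bar u-1-\sup|\varphi|,0\}$. Since $v\geq1$ where $f>0$, we have $\int|Df|^2\dy\leq C\,d^2$. The H\"older and Sobolev inequalities, applied to $f$, bound the first integral in
\begin{align}\label{core L2}
\int_{\{|y|<2s\}}\bar u^2\dy+\int_{M_{2s}}u^2\dv\leq C_N\,r^{-2}\,(d^2+e)+C_N\,r^{-n}.
\end{align}
The second one is then bounded by the Poincar\'e inequality on $M_{2s}$, because the value of $\bar u$ on $\{|y|<s\}$ is the mean of $u$ over the annulus. By Lemma \ref{weighted},
$$
\int_{\{|y|>2s\}}|\sigma_r|\,\bar u^2\dy\leq\frac CN\,d^2+C\,r^{-\tau}.
$$
Comparing $\|\bar u\|_{L^2}$ with $\|u\|_{L^2}=1$, we obtain, for $r$ large depending on $N$,
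\begin{align}\label{normalization}
(\|\bar u\|_{L^2}^2-1)^2\leq\frac CN\,(d^2+e)+C_N\,r^{-2\tau}.
\end{align}

On $\{|y|>2\,s\}$, let
$$
\ell(f)=(|\nabla f|^2-\lambda_0\,f^2+\Lambda)\,\sqrt{\det g_r}-(|Df|^2-\lambda_0\,f^2+\Lambda).
$$
This is a quadratic polynomial in $(f,Df)$ with coefficients of size $O(|\sigma_r|)$. On $B_\xi$,
\begin{align}\label{ell}
\ell(\varphi_\xi)=\langle\sigma_r,T(\,\cdot-\xi)\rangle+O(|\sigma_r|^2).
\end{align}
With all integrals restricted to $\{|y|>2\,s\}$, Lemma \ref{weighted} yields
\begin{align*}
\bigg|\int_{\bar\Omega}\ell(\bar u)-\int_{B_\xi}\ell(\varphi_\xi)\bigg|
&\leq C\int_{\bar\Omega}|\sigma_r|\,(|Dv|^2+v^2+|Dv|+|v|)+C\int_{\bar\Omega\triangle B_\xi}|\sigma_r|\\
&\leq\frac CN\,d^2+C\,r^{-\tau}\,d
\end{align*}
and $|\int_{B_\xi}\ell(\varphi_\xi)-L_r(\xi)|\leq C_N\,r^{-2\tau}$. Since $(u,\Omega)$ is a competitor,
$$
\int|\nabla u|^2\dv-\lambda_0=\int_\Omega(|\nabla u|^2-\lambda_0\,u^2+\Lambda)\dv-\Lambda\,|B|.
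$$
We split the integral on the right at $|y|=2\,s$ and use \eqref{core gradient} and \eqref{core L2} to arrive at
$$
\int|\nabla u|^2\dv-\lambda_0\geq\E(\bar u,\bar\Omega)+e+L_r(\xi)-\frac CN\,(d^2+e)-C\,r^{-\tau}\,d-C_N\,r^{-2\tau}.
$$
It remains to insert Proposition \ref{stability} and \eqref{normalization}, to fix $N$ large, and to apply Young's inequality.
\end{proof}

If $f$ is a Lipschitz function on $\R^n$, its filling at scale $2/r$ is constant on $\{|y|\leq2/r\}$. It therefore defines a function on $M$, which we denote by $\tilde f$. The Lipschitz constant of $\tilde f$ is bounded independently of $r$.

\begin{coro}\label{centering}
As $V\to\infty$,
\begin{align}\label{profile lower}
r^2\,\FK(V)\geq\lambda_0-c_n\,\max\{m,0\}\,r^{2-n}-o(r^{2-n}).
\end{align}
Suppose that $m>0$, that $r_i\to\infty$, and that $(u_i,\Omega_i)$ are competitors for $g_{r_i}$ with
$$
\int|\nabla u_i|^2\dv\leq\lambda_0-c_n\,m\,r_i^{2-n}+o(r_i^{2-n}).
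$$
Then $\|u_i-\tilde\varphi\,1_{M_1}\|_{H^1}+|\Omega_i\triangle M_1|\to0$.
\end{coro}
\begin{proof}
We have $r^{-2\tau}=o(r^{2-n})$, $0\leq k\leq k(0)$, and $n\,|B|\,k(0)=c_n$. Thus \eqref{profile lower} follows from Lemma \ref{L lemma} and Proposition \ref{lower bound}. For the given sequence, the same two results force $k(\xi_i)\to k(0)$ and $d_i^2+e_i\to0$. In particular, $\xi_i\to0$. We conclude using \eqref{d controls} and \eqref{core L2}.
\end{proof}

\section{Lyapunov--Schmidt reduction}\label{reduction section}

We keep the conventions of Section \ref{asymptotic section}. In this section, we construct a finite-dimensional family of candidate domains and expand their eigenvalues.

Let $S=\partial B$. Given $z=(\xi,t,h)\in\R^n\times\R\times C^{2,1/2}(S)$ close to $z_0=(0,1,0)$, let $D_z\subset M$ be the bounded open region enclosed by
$$
\{\xi+(t+h(\theta))\,\theta:\theta\in S\}.
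$$
Fix $\beta\in C_c^\infty((3/4,5/4))$ with $\beta(1)=1$. With $\theta=y/|y|$, the map
$$
\Phi_z(y)=y+\beta(|y|)\,(\xi+(t-1+h(\theta))\,\theta)
$$
extends to a diffeomorphism of $M$ that sends $M_1$ to $D_z$. Let $\lambda_r(z)$ be the first eigenvalue of $(M_1,\Phi_z^*g_r)$ and $\psi_r(z)>0$ its eigenfunction of unit $L^2$-norm. We write $r=\infty$ for the corresponding objects in $(\R^n,\bar g)$. Let $A=\{1/2\leq|y|\leq1\}$.

\begin{lem}\label{eigenfunctions}
There is a neighborhood of $z_0$ on which, uniformly,
$$
|\lambda_r-\lambda_\infty|+\|\psi_r-\tilde\psi_\infty\|_{H^1(M_1)}+\|\psi_r-\psi_\infty\|_{C^{2,1/2}(A)}=O(r^{-\tau}).
$$
On this neighborhood, $z\mapsto(\lambda_r(z),\psi_r(z)|_A)\in\R\times C^{2,1/2}(A)$ is smooth, and its derivatives of each order are bounded independently of $r$.
\end{lem}
\begin{proof}
Consider functions bounded in $H^1_0(M_1,g_r)$ as $r\to\infty$. By \eqref{sobolev}, their $L^2$-norms do not concentrate at the origin. By Rellich's theorem, a subsequence converges in $L^2$, and the limit lies in $H_0^1(B)$ because a point is removable. It follows that the second eigenvalue of $(M_1,g_r)$ is at least that of $B$, up to $o(1)$. By the min-max principle, the second eigenvalue of $(M_1,\Phi^*_zg_r)$ exceeds $\lambda_\infty(z)+c$ for all $z$ near $z_0$ and all large $r$.

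Let $f\in H_0^1(M_1)$. We test the Euclidean equation for $\psi_\infty$ with the filling of $f$ at scale $2/r$. Since $\|\sigma_r\|_{L^2(B)}=O(r^{-\tau})$ and $|M_{4/r}|=O(r^{-n})$, we find that, with respect to $\Phi_z^*g_r$,
$$
\bigg|\int_{M_1}(\langle\nabla\tilde\psi_\infty,\nabla f\rangle-\lambda_\infty\,\tilde\psi_\infty\,f)\dv\bigg|\leq C\,r^{-\tau}\,\|f\|_{H^1}
\qquad\text{and}\qquad\|\tilde\psi_\infty\|_{L^2}=1+O(r^{-\tau}).
$$
Expanding $\tilde\psi_\infty$ in eigenfunctions and using the spectral gap, we obtain the first two estimates. The third follows from Schauder estimates on $\{1/4\leq|y|\leq1\}$.

The eigenvalue is simple and the metric $\Phi_z^*g_r\in C^{1,1/2}$ depends smoothly on $z$. Hence so do $\lambda_r$ and $\psi_r$. The derivatives of this metric with respect to $z$ are supported in $\{|y|\geq3/4\}$ and bounded independently of $r$. We differentiate the weak eigenvalue equation and the normalization with respect to $z$. By induction, the spectral gap bounds the derivatives of $(\lambda_r,\psi_r)$ in $\R\times H^1$. Schauder estimates on a decreasing sequence of shells containing $A$ then give the bounds in $C^{2,1/2}(A)$.
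\end{proof}

Let $X\subset C^{2,1/2}(S)$ be the space of functions that are $L^2$-orthogonal to the linear functions.

\begin{lem}\label{reduction}
There are $\varepsilon>0$ and a neighborhood of $(0,\Lambda,0)$ in $X\times\R\times\R^n$ with the following property. If $r$ is large and $|\xi|,|t-1|\leq\varepsilon$, there is a unique $(h,a_0,a)$ in this neighborhood such that $D_r(\xi,t)=D_{(\xi,t,h)}$ has volume $t^n\,|B|$ and its normalized first eigenfunction $\psi$ satisfies
\begin{align}\label{affine}
|\nabla\psi|^2=a_0+a\cdot y\qquad\text{on }\partial D_r(\xi,t).
\end{align}
We have $(h,a_0,a)=(0,\Lambda\,t^{-n-2},0)+O(r^{-\tau})$. The solution is smooth in $(\xi,t)$, its derivatives of each order are bounded independently of $r$, and the first derivatives of $h$ with respect to $(\xi,t)$ tend to zero as $r\to\infty$.
\end{lem}
\begin{proof}
We seek zeros of the map
$$
\mathcal F_r(\xi,t,h,a_0,a)=\big(|\nabla\psi_r(z)|^2-a_0-a\cdot\Phi_z,\ |D_z|-t^n\,|B|\big)\in C^{1,1/2}(S)\times\R.
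$$
By Lemma \ref{eigenfunctions}, $\mathcal F_r-\mathcal F_\infty=O(r^{-\tau})$ and all derivatives of $\mathcal F_r$ are uniformly bounded. By interpolation, the first derivatives of $\mathcal F_r$ converge uniformly to those of $\mathcal F_\infty$ on a smaller neighborhood. Note that $\mathcal F_\infty(\xi,t,0,\Lambda\,t^{-n-2},0)=0$.

At $(\xi,t)=(0,1)$, the derivative of $\mathcal F_\infty$ with respect to $(h,a_0,a)$ is an isomorphism. Indeed, the volume determines the mean of $h$, the variables $a_0$ and $a$ account for the spherical harmonics of degrees zero and one, and Lemma \ref{linearization} covers all higher degrees. The inverse function theorem, with constants independent of $r$, gives existence, uniqueness, and the bounds. The last claim follows from $h=O(r^{-\tau})$ by interpolation.
\end{proof}

Let $f_r(\xi,t)$ be the first eigenvalue of $D_r(\xi,t)$ with respect to $g_r$.

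\begin{lem}\label{expansion}
After decreasing $\varepsilon$, we have, in $C^2(\{|\xi|,|t-1|\leq\varepsilon\})$,
$$
f_r(\xi,t)=\lambda_0\,t^{-2}-n\,|B|\,m\,t^{-n}\,k(t^{-1}\,\xi)\,r^{2-n}+o(r^{2-n}).
$$
\end{lem}
\begin{proof}
Let $t=1$ first. Along the path $D_{(\xi,1,s\,h)}$, $0\leq s\leq1$, Hadamard's formula shows that the derivative of $\lambda+\Lambda\,|\cdot|$ is the boundary integral of $\Lambda-|\nabla\psi|^2$ times the normal speed. Both factors are $O(r^{-\tau})$. Consequently,
$$
f_r(\xi,1)+\Lambda\,|B|=\lambda(D_{(\xi,1,0)})+\Lambda\,|D_{(\xi,1,0)}|+O(r^{-2\tau}).
$$
By Lemma \ref{eigenfunctions}, $\tilde\varphi_\xi$ is $O(r^{-\tau})$-close in $H^1$ to the first eigenfunction of $D_{(\xi,1,0)}$. Its Rayleigh quotient therefore equals $\lambda(D_{(\xi,1,0)})+O(r^{-2\tau})$. This quotient is $\lambda_0+O(r^{-\tau})$ and its denominator is $1+O(r^{-\tau})$, so
$$
\lambda(D_{(\xi,1,0)})-\lambda_0=\int_{D_{(\xi,1,0)}}(|\nabla\tilde\varphi_\xi|^2-\lambda_0\,\tilde\varphi_\xi^2)\dv+O(r^{-2\tau}).
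$$
In view of \eqref{ell}, we obtain
\begin{align}\label{C0 expansion}
f_r(\xi,1)=\lambda_0+L_r(\xi)+O(r^{-2\tau}).
\end{align}
We have only used the volume constraint and that $h=O(r^{-\tau})$. The same argument at scale $t\,r$ thus shows that $F_r=f_r-\lambda_0\,t^{-2}-G_r$ is $O(r^{-2\tau})$.

By Lemmas \ref{L lemma}, \ref{eigenfunctions}, and \ref{reduction}, $F_r$ is bounded in $C^j$ for every $j$. Interpolation gives $\|F_r\|_{C^2}=O(r^{-2\tau\,(1-2/j)})$, which is $o(r^{2-n})$ if $j$ is large. We conclude with Lemma \ref{L lemma}.
\end{proof}

\section{Comparison with almost extremal domains}\label{comparison section}

In this section, we show that a nearly round domain that satisfies \eqref{affine} minimizes the eigenvalue among nearby open sets with the same volume and barycenter. The setting is chosen to cover both large and small volumes.

Let $n\geq2$ and let $(M_i,g_i)$ be Riemannian manifolds with $C^1$-metrics. We assume that $\{s_i<|y|<5\}$ is a chart of $M_i$, where $s_i\to0$, and that $\{|y|=s_i\}$ encloses a compact region $K_i$ disjoint from this chart with $|K_i|\to0$. For $s_i<\rho<5$, let
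$$
U_i(\rho)=K_i\cup\{s_i<|y|<\rho\}.
$$
Let $\lambda_i$ and $\psi_i>0$ be the first eigenvalue and normalized eigenfunction of $D_i=U_i(1)$. We make the following assumptions as $i\to\infty$.
\begin{itemize}
\item[$\circ$] There are $q>2$ and $C>0$ with $\|f\|_{L^q}\leq C\,\|f\|_{H^1}$ for all $i$ and $f\in C_c^\infty(M_i)$.
\item[$\circ$] $g_i-\bar g\to0$ uniformly in the chart and in $C^1(\{1/2\leq|y|\leq4\})$.
\item[$\circ$] $\lambda_i\to\lambda_0$, $\|\psi_i-\varphi\|_{L^2(\{s_i<|y|<1\})}\to0$, and $\psi_i\to\varphi$ in $C^2(\{1/2\leq|y|\leq1\})$.
\item[$\circ$] There are maps $\chi_i$ supported in $\{1/4\leq|y|\leq3\}$ with $\chi_i\to\chi$ in $C^1$ and $(a_{0,i},a_i)\to(\Lambda,0)$ such that $|\nabla\psi_i|^2=a_{0,i}+a_i\cdot\chi_i$ on $\{|y|=1\}$.
\end{itemize}

\begin{prop}\label{comparison}
Let $\Omega_i\subset M_i$ be open and $u_i\in H_0^1(\Omega_i)$ with $\|u_i\|_{L^2}=1$. Suppose that
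$$
|\Omega_i|=|D_i|,\qquad\int_{\Omega_i}\chi_i\dv=\int_{D_i}\chi_i\dv,\qquad\|u_i-\psi_i\,1_{D_i}\|_{H^1}+|\Omega_i\triangle D_i|\to0.
$$
Then, for all large $i$, we have $\int|\nabla u_i|^2\dv\geq\lambda_i$, and equality implies that $|\Omega_i\triangle D_i|=0$.
\end{prop}
\begin{proof}
We omit the index $i$ except in $s_i$. Let $w=a_{0}+a\cdot\chi_i$ and
$$
\E_g(u,\Omega)=\int(|\nabla u|^2-\lambda\,u^2)\dv+\int(1_\Omega-1_D)\,w\dv.
$$
By assumption, $\E_g(u,\Omega)=\int|\nabla u|^2\dv-\lambda$.

Fix $\eta\in(0,1)$ such that $\varphi<0$ on $\{1<|y|\leq1+\eta\}$. We extend $\psi$ to $U(4)$ so that $\psi\to\varphi$ in $C^2(\{1/2\leq|y|\leq4\})$ and $\psi=\varphi$ on $\{|y|\geq1+\eta\}$. Both functions vanish on the unit sphere, where $D\varphi\neq0$. Hence there is a function $Q$ with
$$
Q\,\psi=\varphi\text{ on }\{|y|\geq3/4\},\qquad Q=1\text{ on }\{|y|\leq1/2\},\qquad Q\to1\text{ in }C^1.
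$$
Let $0\leq\zeta\leq1$ be a fixed cut-off function with $\zeta=1$ on $U(2)$ and support in $U(3)$. We define
$$
I=U(7/8),\qquad\Omega'=(\Omega\cap U(4))\cup I,\qquad u'=\zeta\,u,\qquad v=u'-\psi,
$$
and
$$
e_\infty=\int(1-\zeta^2)\,|\nabla u|^2\dv+|\Omega\setminus U(4)|,\qquad
d^2=\int_{\Omega'}(|\nabla v|^2+v^2)\dv+\int_{\Omega'\triangle D}\omega_0\dy+e_\infty.
$$
Note that $d\to0$. We will show that $\E_g(u,\Omega)\geq c\,d^2-o(d^2)$.

\emph{Step 1: Passing to $(u',\Omega')$.} On $U(15/16)\setminus\Omega'$, we have $v=-\psi$ and $\omega_0\geq1/16$, and $\psi$ is bounded in $C^1$. Thus $\|v\|_{H^1(U(15/16))}\leq C\,d$, and the Sobolev inequality gives $\|v\|_{L^q(I)}\leq C\,d$. Since $\psi$ is superharmonic in $D$, we have $\psi\geq c$ on $I$. As $v=-\psi$ on $I\setminus\Omega$,
\begin{align}\label{holes}
|I\setminus\Omega|\leq C\,d^q=o(d^2).
\end{align}
Let $Z$ be the complement of $U(2)$. The definition of $d$ shows that
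$$
\int_{M\setminus U(3/2)}(|\nabla u|^2+u^2)\dv\leq C\,d^2+C\int_Zu^2\dv.
$$
We apply the H\"older and Sobolev inequalities to the product of $u$ with a cut-off function that vanishes on $U(3/2)$ and equals one on $Z$. Since $|\Omega\cap Z|\to0$, we obtain $\int_Zu^2\dv=o(d^2)$ by absorption. In particular, $\int|\nabla u'|^2\dv=\int\zeta^2\,|\nabla u|^2\dv+o(d^2)$. Using also \eqref{holes} and that $w\to\Lambda$ uniformly, we see that
\begin{align}\label{step 1}
\E_g(u,\Omega)\geq\E_g(u',\Omega')+c\,e_\infty-o(d^2).
\end{align}

\emph{Step 2: Passing to $\R^n$.} The number of disjoint dyadic annuli between the radii $s_i$ and $s_i^{1/2}$ tends to infinity. On one of them, say $\{s<|y|<2\,s\}$, the Dirichlet energy of $v$ is $o(d^2)$. Let $\bar v=Q\,v^\flat$ where $v^\flat$ is the filling of $v$ at scale $s$. Since $\|v\|_{L^q(I)}\leq C\,d$ and $|U(2\,s)|\to0$, Lemma \ref{filling} gives
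\begin{align}\label{small ball}
\int_{U(2s)}v^2\dv+\int_{\{|y|<2s\}}(|D\bar v|^2+\bar v^2)\dy=o(d^2).
\end{align}
Let $\bar\Omega=(\Omega'\setminus K)\cup\{|y|<7/8\}$ and $\bar u=\varphi+\bar v$. On $\{3/4\leq|y|<4\}$, we have $\bar u=Q\,u'$. Extended by zero, $\bar u$ thus belongs to $H^1_0(\bar\Omega)$. With $e_0=\int_{U(2s)}|\nabla v|^2\dv$, we have
\begin{align}\label{distances}
d^2=d(\bar u,\bar\Omega,0)^2+e_0+e_\infty+o(d^2).
\end{align}
In particular, $(\bar u,\bar\Omega)$ is admissible for large $i$.

We now apply Lemma \ref{identity} to both $\E_g(u',\Omega')$ and $\E(\bar u,\bar\Omega)$ and compare the three terms. By \eqref{small ball}, the first terms differ by $e_0+o(d^2)$. The second term vanishes in the Euclidean case. In the other case, $\Delta\psi+\lambda\,\psi=o(1)$ outside of $D$ and, by Lemma \ref{hardy},
$$
\int_{\Omega'\setminus D}|u'|\dy\leq C\int_{\Omega'\setminus D}\omega_0\,(|Dv|+|v|+1)\dy\leq C\,d^2.
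$$
For the third term, note that $w-|\nabla\psi|^2+\lambda\,\psi^2$ converges to $\Lambda-|D\varphi|^2+\lambda_0\,\varphi^2$ in $C^1(\{7/8\leq|y|\leq4\})$. Both functions vanish on the unit sphere. They are therefore $O(\omega_0)$ and differ by $o(1)\,\omega_0$. Altogether,
\begin{align}\label{step 2}
\E_g(u',\Omega')=\E(\bar u,\bar\Omega)+e_0+o(d^2).
\end{align}

\emph{Step 3: The constraints.} By Step 1 and because $|\psi|\leq C\,\omega_0$ on $\Omega'\triangle D$, we have $\|u-\psi\,1_D\|_{L^2}\leq C\,d$. Both $u$ and $\psi\,1_D$ have unit norm, so $\int_D\psi\,v\dv=O(d^2)$. Using \eqref{small ball} and the $L^2$-convergence of $\psi$, we infer that $\int_B\varphi\,\bar v\dy=o(d)$. By \eqref{d controls},
$$
\|\bar u\|_{L^2}^2-1=2\int_B\varphi\,\bar v\dy+\|\bar u-\varphi\,1_B\|_{L^2}^2=o(d).
$$
Similarly, since $|\bar\Omega\triangle B|\leq C\,d$,
$$
\int_{\bar\Omega}\chi\dy=\int(1_{\bar\Omega}-1_B)\,\chi\dy=\int(1_{\Omega'}-1_D)\,\chi_i\dv+o(d)=\int_{I\setminus\Omega}\chi_i\dv+o(d)=o(d).
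$$
Corollary \ref{centered stability} now gives $\E(\bar u,\bar\Omega)\geq c\,d(\bar u,\bar\Omega,0)^2-o(d^2)$. By \eqref{step 1}, \eqref{distances}, and \eqref{step 2}, it follows that $\E_g(u,\Omega)\geq c\,d^2$ for large $i$. If $d=0$, then $|\Omega\triangle D|=0$ by \eqref{holes}.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{mass}}\label{proof section}

\begin{proof}[Proof of Theorem \ref{mass}]
The lower bound is \eqref{profile lower}. Coordinate balls of volume $V$ whose centers tend to infinity show that $r^2\,\FK(V)\leq\lambda_0$. By Lemma \ref{expansion}, we also have
\begin{align}\label{profile upper}
r^2\,\FK(V)\leq f_r(0,1)=\lambda_0-c_n\,m\,r^{2-n}+o(r^{2-n}).
\end{align}
The smaller of these two upper bounds matches the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Recall that $m>0$ and that $D^2k(0)$ is negative definite. By Lemma \ref{expansion}, we may decrease $\varepsilon$ so that, for large $r$,
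\begin{align}\label{convex}
D_\xi^2f_r(\xi,t)\geq c\,r^{2-n}\,\bar g\qquad\text{whenever }|\xi|,|t-1|\leq\varepsilon.
\end{align}

Let $V_i\to\infty$ and let $(u_i,\Omega_i)$ be competitors for $g_{r_i}$ with
\begin{align}\label{almost}
\int|\nabla u_i|^2\dv\leq r_i^2\,\FK(V_i)+r_i^{-n}.
\end{align}
By \eqref{profile upper}, Corollary \ref{centering} applies. In particular, $\int_{\Omega_i}\chi\dv\to0$. By Lemma \ref{reduction} and \eqref{barycenter}, the continuous maps
$$
\xi\mapsto\xi-|B|^{-1}\,\bigg(\int_{D_{r_i}(\xi,1)}\chi\dv-\int_{\Omega_i}\chi\dv\bigg)
$$
tend to zero uniformly on $\{|\xi|\leq\varepsilon\}$. Brouwer's theorem provides fixed points $\xi_i\to0$. Write $D_{r_i}(\xi_i,1)=D_{z_i}$ and note that $z_i\to z_0$. By \eqref{sobolev} and Lemmas \ref{eigenfunctions} and \ref{reduction}, the assumptions of Section \ref{comparison section} hold with
$$
g_i=\Phi_{z_i}^*g_{r_i},\qquad s_i=r_i^{-1/2},\qquad\chi_i=\chi\circ\Phi_{z_i}.
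$$
Proposition \ref{comparison} shows that, for large $i$,
\begin{align}\label{beats}
\int|\nabla u_i|^2\dv\geq f_{r_i}(\xi_i,1),\qquad\text{with equality only if }|\Omega_i\triangle D_{r_i}(\xi_i,1)|=0.
\end{align}

The sequence was arbitrary. Hence, for all large $V$, every competitor that satisfies \eqref{almost} also satisfies \eqref{beats} for some $\xi$ with $|\xi|\leq\varepsilon/2$. It follows that
$$
r^2\,\FK(V)\geq\min_{|\xi|\leq\varepsilon/2}f_r(\xi,1)\geq\min_{|\xi|\leq\varepsilon}f_r(\xi,1)\geq r^2\,\FK(V).
$$
By \eqref{convex}, the minimum is attained at a single point $\xi_r$. Thus $\Omega_V=D_r(\xi_r,1)$ is a minimizer. Any minimizer has a non-negative first eigenfunction, since \eqref{sobolev} makes the embedding of $H_0^1$ into $L^2$ compact for sets of finite volume. The case of equality in \eqref{beats} shows that it agrees with $\Omega_V$ and also that $\xi_r\to0$.

Let $\Sigma_V=\partial\Omega_V$. By Lemma \ref{reduction}, $r^{-1}\,\Sigma_V\to\partial B$ in $C^{2,1/2}$. As a minimizer, $\Omega_V$ satisfies \eqref{extremal} with $|\nabla\psi|>0$ on $\Sigma_V$. A boundary of class $C^{2,1/2}$ with this property is smooth; see \cite{KN}.

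It remains to show that the spheres form a foliation. For $t$ close to $1$, the uniqueness in Lemma \ref{reduction} gives
$$
\Omega_{t^nV}=D_{t\,r}(\xi_{t\,r},1)=D_r(\xi(t),t)\qquad\text{where}\qquad\xi(t)=t\,\xi_{t\,r}.
$$
The point $\xi(t)$ minimizes $f_r(\,\cdot\,,t)$. By \eqref{convex} and the implicit function theorem, it is smooth in $t$ with $\xi'=-(D_\xi^2f_r)^{-1}\,\partial_tD_\xi f_r$. Since $Dk(0)=0$ and $\xi_r\to0$, Lemma \ref{expansion} gives $\partial_tD_\xi f_r(\xi_r,1)=o(r^{2-n})$. Hence $\xi'(1)=o(1)$ and, by Lemma \ref{reduction},
$$
\frac{d}{dt}\Big|_{t=1}\big(\xi(t)+(t+h(\xi(t),t)(\theta))\,\theta\big)=\theta+o(1).
$$
The spheres $\Sigma_V$ therefore move outward with positive normal speed for large $V$. They leave every compact set as $V\to\infty$, so they foliate the complement of a compact set.
\end{proof}

\section{Proof of Theorem \ref{small}}

Let $(M,g)$ be closed. Given $p\in M$ and an orthonormal frame at $p$, consider the metric $g_{r,p}(y)=g_{ij}(r\,y)\,dy^i\otimes dy^j$ in the associated normal coordinates. It is defined for small $r$ of either sign, it is smooth in $r$ and in the frame, and $g_{r,p}=\bar g+O(r^2)$ on bounded sets. For $r>0$, it represents $r^{-2}\,g$.

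We apply the implicit function theorem as in Lemma \ref{reduction} with $(\xi,t)=(0,1)$. This gives $(h,a_0,a)=(0,\Lambda,0)+O(r^2)$, smooth in $r$ and in the frame, such that the corresponding domain has volume $|B|$ and satisfies \eqref{affine}. By uniqueness, its image $D(r,p)\subset M$ and its eigenvalue $f(r,p)$ with respect to $g_{r,p}$ do not depend on the frame. Reversing the frame has the same effect on $g_{r,p}$ as reversing the sign of $r$, so $f$ is even in $r$.

The proof of \eqref{C0 expansion} applies with $r^2$ in place of $r^{-\tau}$. The linearized scalar curvature of $g_{r,p}$ is $r^2\,R(p)+O(r^3)$. By Lemma \ref{kernel},
\begin{align}\label{small expansion}
f(r,p)=\lambda_0+r^2\,F(r,p)\qquad\text{where}\qquad F(0,p)=-\frac{R(p)}{2\,(n-1)}\int_Bk\dy
\end{align}
and where $F$ is smooth and even in $r$.

Let $r_i\to0$ and let $(u_i,\Omega_i)$ be competitors for $r_i^{-2}\,g$ with $\int|\nabla u_i|^2\dv\leq\lambda_0+o(1)$. These metrics satisfy a uniform Sobolev inequality as required in Section \ref{comparison section}. Choose functions $\zeta_j$, each supported in a ball of radius $r_i^{-1/2}$, with $\sum_j\zeta_j^2=1$ and $\sum_j|\nabla\zeta_j|^2=O(r_i)$. Since
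$$
\sum_j\int|\nabla(\zeta_j\,u_i)|^2\dv=\int|\nabla u_i|^2\dv+O(r_i),
$$
one of the functions $\zeta_j\,u_i$ has Rayleigh quotient at most $\lambda_0+o(1)$. On the concentric ball of twice the radius, the metric is $\bar g+O(r_i)$ in normal coordinates. By Proposition \ref{stability} and \eqref{d controls}, the part of $\Omega_i$ in the smaller ball differs from a unit ball by a set of volume $o(1)$. Let $p_i$ be the center of this unit ball. As $|\Omega_i|=|B|$, the rest of $\Omega_i$ has volume $o(1)$.

By the Sobolev inequality, the $L^2$-norm of $u_i$ outside of the unit ball about $p_i$ tends to zero. In normal coordinates at $p_i$, every weak limit of $u_i$ is thus a non-negative function in $H_0^1(B)$ with unit $L^2$-norm and energy at most $\lambda_0$. It must be $\varphi\,1_B$. Since the energies converge, the convergence is strong in $H^1$.

For $|\xi|\leq1/4$, let $p=\exp_{p_i}(r_i\,\xi)$. Let $\chi_p$ be the map $\chi$ in rescaled normal coordinates at $p$, with the frame transported from $p_i$. By \eqref{barycenter},
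$$
\int_{D(r_i,p)}\chi_p\dv-\int_{\Omega_i}\chi_p\dv\to|B|\,\xi
$$
uniformly. By Brouwer's theorem, the left side vanishes at some $\xi_i\to0$. We may now apply Proposition \ref{comparison} and argue as in Section \ref{proof section}. For small $V$, it follows that $r^2\,\FK(V)=\min_pf(r,p)$ and that the minimizers are exactly the domains $D(r,p)$ for which $p$ attains this minimum. They are smooth by \cite{KN}, and $R(p)=\max R-O(r^2)$ by \eqref{small expansion}.

Suppose now that $R$ has a unique, non-degenerate maximum at $p_0$. For small $r$, the function $F(r,\,\cdot\,)$ has a unique critical point $p(r)$ near $p_0$, and this point is its only minimum. The curve $p(r)$ is smooth and even, so $p'(r)=O(r)$. Hence the boundaries of $D(r,p(r))$ move outward with normal speed $1+O(r)$ with respect to $g$. They shrink to $p_0$ as $r\to0$ and so foliate a punctured neighborhood of $p_0$.

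Finally, the domains in \cite{PS} are extremal and have volume $|B|\,r^n$. By construction, they are bounded by small graphs over geodesic spheres centered near $p_0$, with graph functions orthogonal to the linear functions. By the uniqueness in the implicit function theorem, they are of the form $D(r,p)$. Extremality makes $p$ a critical point of $F(r,\,\cdot\,)$, so $p=p(r)$. \qed

\appendix

\section{The first eigenfunction of the ball}\label{ball appendix}

This appendix contains the facts about $\varphi$ that are used above. We regard radial functions as functions of $\rho=|y|$. Let $\Lambda=\varphi'(1)^2$ and $P=(\varphi')^2+\lambda_0\,\varphi^2$. Rellich's identity gives
\begin{align}\label{rellich}
n\,|B|\,\Lambda=2\,\lambda_0.
\end{align}
The equation for $\varphi$ implies that $P'=-2\,(n-1)\,\rho^{-1}\,(\varphi')^2$. Thus $P$ is strictly decreasing with $P(1)=\Lambda$ and $P'(1)<0$. In particular, $\varphi$ is bounded in $C^2(\R^n)$ and
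\begin{align}\label{P weight}
|P-\Lambda|\geq c\,\omega_0.
\end{align}
On $B$, we define
$$
T=\frac12\,(|D\varphi|^2-\lambda_0\,\varphi^2+\Lambda)\,\bar g-d\varphi\otimes d\varphi\qquad\text{and}\qquad k(y)=\int_{|y|}^1\rho\,(P(\rho)-\Lambda)\,\mathrm{d}\rho.
$$
We extend $k$ by zero. It is smooth and strictly radially decreasing in $B$, and $D^2k(0)=-(P(0)-\Lambda)\,\bar g$ is negative definite. Since $k'(1)=0$, we have $k\in C^{1,1}(\R^n)$. Integration by parts gives $k(0)=(n-1)\int_0^1\rho\,(\varphi')^2\,\mathrm{d}\rho$, that is, $n\,|B|\,k(0)=c_n$.

\begin{lem}\label{kernel}
For every smooth symmetric tensor $\sigma$ on $\R^n$,
$$
\int_B\langle\sigma,T\rangle\dy=-\frac1{2\,(n-1)}\int_Bk\,\sum_{i,j=1}^n(\partial_i\partial_j\sigma_{ij}-\partial_i\partial_i\sigma_{jj})\dy.
$$
\end{lem}
\begin{proof}
The radial and tangential eigenvalues of $(\bar\Delta k)\,\bar g-D^2k$ are
$$
(n-1)\,\frac{k'}\rho=(n-1)\,(\Lambda-P)\qquad\text{and}\qquad k''+(n-2)\,\frac{k'}\rho=(n-1)\,(\Lambda-P+2\,(\varphi')^2).
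$$
These are the eigenvalues of $2\,(n-1)\,T$. Now integrate by parts twice, using that $k$ and $Dk$ vanish on $\partial B$.
\end{proof}

The next lemma is due to F.~Pacard and P.~Sicbaldi \cite{PS}. We include the short argument.

\begin{lem}\label{linearization}
The derivative at $h=0$ of $h\mapsto|\nabla\psi_\infty(0,1,h)|^2|_S$ preserves the degree of spherical harmonics. It is an isomorphism between the subspaces of $C^{2,1/2}(S)$ and $C^{1,1/2}(S)$ orthogonal to the affine functions.
\end{lem}
\begin{proof}
The first statement follows from rotational symmetry. If $h$ has mean zero, let $H$ be the solution of $\bar\Delta H+\lambda_0\,H=0$ in $B$ that equals $h$ on $S$ and is orthogonal to $\varphi$. The variation of the eigenfunction is $-\varphi'(1)\,H$. Since $\varphi''(1)=-(n-1)\,\varphi'(1)$, the derivative in question is
$$
h\mapsto-2\,\Lambda\,(\partial_\rho H+(n-1)\,h).
$$
If $h$ has degree $l\geq1$, then $\partial_\rho H=\nu_l\,h$ where
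$$
\nu_l=\min_{f(1)=1}\int_0^1\Big((f')^2+\frac{l\,(l+n-2)}{\rho^2}\,f^2-\lambda_0\,f^2\Big)\,\rho^{n-1}\,\mathrm{d}\rho.
$$
These numbers increase strictly with $l$. Taking $H=\partial_1\varphi$ shows that $\nu_1=-(n-1)$. Hence the kernel of the Robin problem $\bar\Delta H+\lambda_0\,H=0$, $\partial_\rho H+(n-1)\,H=0$ occurs in degree one only. The Fredholm alternative and Schauder estimates for this problem complete the proof.
\end{proof}

\section{Integral estimates}

In this appendix, we record three elementary estimates in $\R^n$.

\begin{lem}\label{weighted}
Let $0\leq2\,\tau<n-1$. There is $C=C(n,\tau)$ such that, for all $\xi\in\R^n$ and all measurable $E\subset\R^n$ with $|E|\leq3\,|B|$,
$$
\int_E|y|^{-2\tau}\dy\leq C\qquad\text{and}\qquad\int_E|y|^{-\tau}\dy\leq C\,\bigg(\int_E\omega_\xi\dy\bigg)^{1/2}.
$$
\end{lem}
\begin{proof}
The first estimate holds because $2\,\tau<n$. Let $t\in(0,1]$ and $F=\{\omega_\xi<t\,|y|^{-\tau}\}$. We have $|F\cap\{|y|\geq1\}|\leq C\,t$ and, for $\rho\leq1$,
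$$
|F\cap\{\rho/2\leq|y|\leq\rho\}|\leq C\,t\,\rho^{n-1-\tau}.
$$
Summing over dyadic $\rho$ gives $\int_F|y|^{-\tau}\dy\leq C\,t$. Therefore,
$$
\int_E|y|^{-\tau}\dy\leq t^{-1}\int_E\omega_\xi\dy+C\,t.
$$
We choose $t^2=\min\{1,\int_E\omega_\xi\dy\}$.
\end{proof}

Fix a smooth function $\vartheta:[0,\infty)\to[0,1]$ that vanishes on $[0,5/4]$ and equals one on $[7/4,\infty)$. Let $f$ be a function defined for $|y|>s$ and let $f_s$ be its mean over $A_s=\{s<|y|<2\,s\}$. The filling of $f$ at scale $s$ is
$$
f^\flat=f_s+\vartheta(s^{-1}\,|y|)\,(f-f_s).
$$
It is constant on $\{|y|\leq s\}$, it agrees with $f$ on $\{|y|\geq2\,s\}$, and it is non-negative if $f$ is.

\begin{lem}\label{filling}
There is $C=C(n)$ such that
$$
\int_{\{|y|<2s\}}|Df^\flat|^2\dy\leq C\int_{A_s}|Df|^2\dy\qquad\text{and}\qquad\int_{\{|y|<2s\}}(f^\flat)^2\dy\leq C\int_{A_s}f^2\dy.
$$
\end{lem}
\begin{proof}
Use the Poincar\'e inequality on $A_s$ and Jensen's inequality, respectively.
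\end{proof}

\begin{lem}\label{hardy}
If $f\in H^1(\{|y|>1\})$ has bounded support, then
$$
\int_{\{|y|>1\}}|f|\dy\leq\int_{\{|y|>1\}}\omega_0\,(|Df|+|f|)\dy.
$$
\end{lem}
\begin{proof}
The vector field $\omega_0\,y/|y|$ vanishes on the unit sphere. Its divergence is at least one on $\{1<|y|<2\}$ and non-negative on $\{|y|>2\}$, where $\omega_0=1$. Multiply this divergence by $|f|$ and integrate by parts.
\end{proof}

\end{document}
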